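\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Waring's problem for general forms in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of $d$-th powers of linear forms needed to write a general form of degree $d$ is given by the Alexander-Hirschowitz Theorem, provided that the characteristic is zero or greater than $d$. In characteristic $p\leq d$ the powers span, as a rule, a proper subspace of the space of forms, and the theorem does not apply. We solve the problem for all $p$, all degrees and any number of variables, by computing the dimension of every secant variety of the variety of $d$-th powers. If $d$ has at least two nonzero digits in base $p$, none of them is defective.
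\end{abstract}

\maketitle

\section*{Introduction}

Fix an algebraically closed field $K$ of characteristic $p>0$ and two positive integers $n$ and $d$. Let
$$
L_{n,d}\subseteq K[T_0,\dots,T_n]_d
$$
be the vector space spanned by the $d$-th powers of linear forms. Write $d=\sum_j d_jp^j$, with \emph{digits} $0\leq d_j<p$, and set
$$
A_n(d):=\Big\{\sum_j p^j\alpha^{(j)}\ :\ \alpha^{(j)}\in\N^{n+1},\ |\alpha^{(j)}|=d_j\Big\}.
$$
If $\ell=\sum x_iT_i$, then
\begin{equation}\label{expansion}
\ell^d=\prod_j(\ell^{d_j})^{p^j}=\sum_{\alpha\in A_n(d)}m_\alpha x^\alpha T^\alpha ,
\end{equation}
where the constants $m_\alpha\in\F_p$ are all nonzero. Therefore
$$
N:=\dim(L_{n,d})=\prod_j\binom{n+d_j}{n}.
$$
Let $S_r\subseteq L_{n,d}$ be the closure of the set of the sums $\ell_1^d+\cdots+\ell_r^d$, i.e. the cone over the $r$-th secant variety of the variety of $d$-th powers. Its \emph{expected dimension} is
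$$
\min\{(n+1)r,\ N\}.
$$
This number is an upper bound for $\dim(S_r)$, and $S_r$ is called \emph{defective} when the bound is not attained. \emph{Waring's problem} for general forms asks for the \emph{generic rank}, that is the least $r$ such that $S_r=L_{n,d}$, and more generally for the dimensions of all the $S_r$. Our main result is the complete answer.

\begin{thm}\label{main}
The variety $S_r$ is defective if and only if $d=cp^i$, with $c<p$, and $(n,c,r)$ occurs in the following table:
$$
\begin{array}{c|ccccc}
n & \textrm{any} & 2 & 3 & 4 & 4\\
\hline
c & 2 & 4 & 4 & 4 & 3\\
\hline
r & 2\leq r\leq n & 5 & 9 & 14 & 7
\end{array}
$$
In particular, if $d$ has at least two nonzero digits, then every $S_r$ has the expected dimension and the generic rank is
$$
\Big\lceil\frac{1}{n+1}\prod_j\binom{n+d_j}{n}\Big\rceil .
$$
\end{thm}

In characteristic zero the problem was solved by J. Alexander and A. Hirschowitz in a series of papers ending with \cite{AH}; shorter proofs are due to K. Chandler (\cite{Ch}, for $d\geq4$) and to M. C. Brambilla and G. Ottaviani (\cite{BO}). By Terracini's Lemma, the question is equivalent in that setting to counting the conditions that general double points impose on forms of degree $d$. This is done by the \emph{m\'ethode d'Horace diff\'erentielle}, an induction in which some of the points are moved into a hyperplane.

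A. Iarrobino and V. Kanev showed that the answer is the same in characteristic $p>d$ (\cite{IK}, Corollary 1.62); see the introduction of \cite{BO} for a discussion of this restriction. The theorem on double points itself is valid over any infinite field. However, it concerns the Veronese variety, which parametrizes \emph{divided} powers. By (\ref{expansion}), the variety of ordinary powers is the projection of the Veronese variety from a very special linear space, and its secant dimensions do not follow from those of the Veronese variety.

One family with $p<d$ is classical. If $d=1+q$, with $q$ a power of $p$, the elements of $L_{n,d}$ are the \emph{$q$-bic forms}, and by a theorem of S. Lang (\cite{La}) the general one is a sum of $n+1$ powers; we refer to R. Cheng \cite{Che} for their theory. For arbitrary $d$, H. Li and X. Liu (\cite{LL}) recently bounded the length of linear relations among $d$-th powers in terms of the digits of $d$. We know of no earlier determination of the generic rank for general $p<d$.

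In this paper we work with the varieties $S_r$ themselves rather than with their tangent spaces. The induction on $n$ leads to powers whose exponent is divisible by $p$, and the differential of their parametrization is zero. The first degeneration, described in Section \ref{Ideg}, cuts the set $A_n(d)$ by a hyperplane; it belongs to the circle of ideas of \cite{SS}, \cite{Dr} and \cite{Du}. In the same section we settle the degrees $d=a+q$, with $a<p$, by choosing points with coordinates in $\F_p$, on which the Frobenius map is the identity. This computation has no exceptions, and it plays the role that quadrics and cubics have in characteristic zero.

The second degeneration is the subject of Section \ref{IIdeg}. For the set of all monomials of degree $d$ it is the degeneration of $\p^n$ into two components used by C. Ciliberto and R. Miranda in the plane (\cite{CM}) and by E. Postinghel in any dimension (\cite{P}), and we distribute the points as in the differential method of \cite{AH}. The delicate point is to prove that the contributions of the two components add up. Lemma \ref{transversality} does so with no separability assumption. The resulting induction fails at a single place, where quadratic forms appear; this is dealt with in Section \ref{quadrics}. When $d$ has at least two nonzero digits, the proof uses neither the Alexander-Hirschowitz Theorem nor computer calculations.

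In Section \ref{finite} we apply Theorem \ref{main} to sums of powers over large finite fields.

\section{The special cases}\label{specials}

We begin with some notation. If $Y$ and $Y'$ are irreducible closed subsets of a vector space, $Y+Y'$ denotes the closure of the set of sums $y+y'$. We write $rY$ for the sum of $r$ copies of $Y$, and $0Y=\{0\}$.

Let $A\subset\N^m$ be a nonempty set of exponents of the same positive degree. For $x\in K^m$ set $x^A:=(x^\alpha)_{\alpha\in A}$, and let $X(A)\subseteq K^A$ be the closure of the set of these vectors. It is the closure of the torus $\{cx^A: c\in K^*,\ x\in (K^*)^m\}$, and it has the following standard properties.
\begin{itemize}
\item $X(A)$ is an irreducible cone which spans $K^A$. Its dimension is the rank of $A$ over $\mathbb{Q}$. In particular $X(A)=K^A$ if $A$ is linearly independent.
\item $X(A)$ does not change if $A$ is translated, or multiplied by a positive integer.
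\item If $h$ is an affine function with integer coefficients and $t\in K^*$, then $X(A)$ is stable under $(y_\alpha)\mapsto(t^{h(\alpha)}y_\alpha)$.
\end{itemize}
For $B\subseteq A$ we regard $K^B$, and hence $X(B)$, as a subset of $K^A$, the other coordinates being zero. We say that $A$ is \emph{non-defective} if
$$
\dim (rX(A))=\min\{r\dim (X(A)),|A|\}\quad\textrm{for all } r\geq0 .
$$

In the basis $m_\alpha T^\alpha$ of $L_{n,d}$ we have $S_r=rX(A_n(d))$. Since $A_n(pd)=pA_n(d)$, the dimensions of the $S_r$ are the same in degrees $d$ and $pd$. So we may assume that $p$ does not divide $d$.

If $d$ has only one nonzero digit, this means that $d=c<p$. For $c=1$ we have $S_1=L_{n,1}$. For $c=2$ the characteristic is odd and, for $r\leq n+1$, $S_r$ is the set of quadratic forms of rank at most $r$. It has dimension $(n+1)r-\binom r2$, so it is defective exactly for $2\leq r\leq n$. For $3\leq c<p$ the Alexander-Hirschowitz Theorem holds as in characteristic zero (\cite{AH}; \cite{IK}, Corollary 1.62; see also \cite{BO}, Section 1): $S_r$ is defective exactly in the last four cases of the table. This proves Theorem \ref{main} for these degrees, and it remains to prove the following.

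\begin{thm}\label{two digits}
If $d$ has at least two nonzero digits, then $A_n(d)$ is non-defective for every $n\geq1$.
\end{thm}

In Sections \ref{Ideg}, \ref{IIdeg} and \ref{quadrics} we assume that $d$ is prime to $p$ and has at least two nonzero digits. We set
$$
a:=d_0,\qquad q:=\min\{p^j: j\geq1,\ d_j\neq0\},\qquad s:=\binom{n+a}{n}.
$$
Thus $1\leq a<p\leq q$.

\section{The first degeneration}\label{Ideg}

Both our degenerations come from a one-parameter group $g_t$, $t\in K^*$, of diagonal automorphisms of $K^A$. Let $Y,Y'\subseteq K^A$ be irreducible and closed. We say that $Y$ \emph{specializes} to $Y'$ if the general point of $Y'$ is of the form $\lim_{t\to0}g_ty(t)$, for some morphism $y:K^*\to Y$.

\begin{lemma}\label{limit}
If $Y_i$ specializes to $Y'_i$ for $i=1,\dots,r$, with respect to the same group $g_t$, then $\dim(Y_1+\cdots+Y_r)\geq\dim(Y'_1+\cdots+Y'_r)$.
\end{lemma}
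\begin{proof}
Let $Y=\sum Y_i$. The closure of $\{(t,g_ty):t\neq0,\ y\in Y\}$ in $K\times K^A$ is irreducible of dimension $\dim(Y)+1$ and dominates $K$. Its fiber over $0$ has therefore dimension at most $\dim(Y)$. As $g_t$ is linear, this fiber contains $\sum Y_i'$.
\end{proof}

\begin{prop}\label{cut}
Suppose that $A$ is the union of two nonempty sets $A^-$ and $A^+$ which are strictly separated by a rational hyperplane. Then
$$
\dim((r+r')X(A))\geq\dim(rX(A^-))+\dim(r'X(A^+)).
$$
\end{prop}
\begin{proof}
Choose an affine function $h$ with integer coefficients which is negative on $A^-$ and positive on $A^+$. Let $g_t$ multiply the coordinate $y_\alpha$ by $t^{\max\{h(\alpha),0\}}$. The constant family $y(t)=x^A$ has limit $x^{A^-}$, while the family $y(t)=(t^{-h(\alpha)}x^\alpha)$ has limit $x^{A^+}$. So $X(A)$ specializes both to $X(A^-)$ and to $X(A^+)$. These lie in complementary subspaces, and we apply Lemma \ref{limit}.
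\end{proof}

\subsection{Some useful lemmas}

The first lemma reduces the problem to at most two values of $r$.

\begin{lemma}\label{two values}
Let $X,Y\subseteq K^M$ be irreducible cones, and let $e$ be an integer with $\dim(X)\leq n+1$ and $\dim(Y)\leq e\leq M$. If
$$
\dim(rX+Y)\geq\min\{(n+1)r+e,M\}
$$
for $r=\lfloor\frac{M-e}{n+1}\rfloor$ and $r=\lceil\frac{M-e}{n+1}\rceil$, then equality holds for every $r\geq0$.
\end{lemma}
\begin{proof}
The opposite inequality always holds. Adding a copy of $X$ does not lower the dimension, and raises it by at most $n+1$.
\end{proof}

The second one is the usual argument on the vertex of a join, see \cite{Ad}.

\begin{lemma}\label{simple points}
Let $J$ and $X$ be irreducible closed subsets of a vector space and let $U$ be the linear span of $X$. If $y_1,\dots,y_u$ are general points of $X$, then
$$
\dim(J+\langle y_1,\dots,y_u\rangle)=\min\{\dim(J)+u,\ \dim(J+U)\}.
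$$
\end{lemma}
\begin{proof}
The vectors $y$ such that $J+Ky=J$ form a linear subspace. If $J+U\neq J$, this subspace does not contain $X$, so $\dim(J+Ky_1)=\dim(J)+1$. Now replace $J$ by $J+Ky_1$, which does not change $J+U$, and iterate.
\end{proof}

\subsection{Proof of Theorem \ref{two digits}, part I}

Here we treat the cases from which the induction starts.

\begin{prop}\label{easy}
If $n=1$ or $a=1$, then $A_n(d)$ is non-defective.
\end{prop}
\begin{proof}
The points of $A_1(d)$ lie on a line which misses the origin. Cut them into pairs of consecutive points, with possibly one point left over. Each pair is linearly independent, so the statement follows by applying Proposition \ref{cut} repeatedly.

Let $a=1$, and set $B=A_n(d-1)$ and $m=|B|$. Then $x^{A_n(d)}=x\otimes x^B$ and $N=(n+1)m$. All the exponents in $B$ are divisible by $p$, so the differential of the map $(x_1,\dots,x_m)\mapsto\sum x_i\otimes x_i^B$ is
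$$
(v_1,\dots,v_m)\mapsto\sum v_i\otimes x_i^B .
$$
It is bijective if $x_1^B,\dots,x_m^B$ is a basis of $K^B$, as is the case for general $x_i$. Hence $mX(A_n(d))$ is the whole space, and Lemma \ref{two values} applies.
\end{proof}

\begin{prop}\label{block}
The set $A_n(q+a)$, which has $(n+1)s$ elements, is non-defective.
\end{prop}
\begin{proof}
Let $A=A_n(q+a)$. By Lemma \ref{two values} it is enough to find a set $\Gamma$ of $s$ points of $K^{n+1}$ at which the differential of $(K^{n+1})^s\to K^A$, the sum of the $s$ maps $x\mapsto x^A$, is surjective. A linear function on $K^A$ is the same as a polynomial
$$
\Phi=\sum_{l=0}^n x_l^q\varphi_l(x_0,\dots,x_n),
$$
where the $\varphi_l$ are forms of degree $a$. It annihilates the image of the differential if and only if all the derivatives $\partial_j\Phi=\sum_l x_l^q\partial_j\varphi_l$ vanish on $\Gamma$. We have to show that this forces $\Phi=0$.

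Take
$$
\Gamma=\{(1,m_1,\dots,m_n): m\in\N^n,\ |m|\leq a\}\subseteq\F_p^{n+1}.
$$
No nonzero form of degree $a$ vanishes on $\Gamma$. Indeed, as $a<p$, the polynomials $\prod_{i}\binom{x_i}{m_i}$ with $|m|\leq a$ are a basis of the polynomials of degree at most $a$ in $x_1,\dots,x_n$, and their values on $\Gamma$ form a unitriangular matrix.

On $\Gamma$ we have $x_l^q=x_l$. Hence the forms $\sum_l x_l\partial_j\varphi_l$, which have degree $a$, vanish on $\Gamma$, and so they are zero. Setting $\Psi=\sum_l x_l\varphi_l$, we get $\partial_j\Psi=\varphi_j$ for all $j$. Euler's formula now gives
$$
(a+1)\Psi=\sum_j x_j\partial_j\Psi=\sum_j x_j\varphi_j=\Psi .
$$
Since $a\neq0$ in $K$, we obtain $\Psi=0$. Therefore all the $\varphi_j$ are zero.
\end{proof}

\section{The second degeneration}\label{IIdeg}

By Proposition \ref{easy} we may suppose from now on that $n\geq2$ and $a\geq2$; in particular $p\geq3$. Arguing by induction, we also assume that Theorem \ref{two digits} holds for $n-1$, in all degrees.

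The \emph{height} of $\alpha\in A_n(d)$ is $h(\alpha):=\alpha_1+\cdots+\alpha_n$. The heights that occur are the integers $k\geq0$ each of whose digits is at most the corresponding digit of $d$. For such a $k$ define
$$
B_k:=\{\alpha\in A_n(d): h(\alpha)=k\},\qquad A_{\leq k}:=\bigcup_{i\leq k}B_i,
$$
and set $b_k:=|B_k|$, $N_k:=|A_{\leq k}|$. We denote by $k'$ the height which precedes $k$, and by $k''$ the one which precedes $k'$.

For $k>0$ the \emph{layer} $B_k$ is $\{d-k\}\times A_{n-1}(k)$. Thus $X(B_k)$ has dimension $n$, and it is the closure of the set of the vectors $w^{B_k}:=w^{A_{n-1}(k)}$, with $w\in K^n$. By the inductive hypothesis, $B_k$ is non-defective whenever $k$ has at least two nonzero digits.

For $0\leq n\delta\leq N_k$ consider the numbers
$$
D_k(r,\delta):=\dim\big(rX(A_{\leq k})+\delta X(B_k)\big)
$$
and the statement
$$
H(k,\delta):\qquad D_k(r,\delta)=\min\{(n+1)r+n\delta,\ N_k\}\quad\textrm{for all } r\geq0 .
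$$
Our goal is $H(d,0)$. The set $A_{\leq q+a}$ is a translate of $A_n(q+a)$. So $N_{q+a}=(n+1)s$, and $H(q+a,0)$ holds by Proposition \ref{block}.

Fix a height $k>q+a$. Let $g_t$ multiply the coordinates indexed by $B_k$ by $t^{k-k'}$, and fix the others. The constant family $x^{A_{\leq k}}$ has limit $x^{A_{\leq k'}}$, and the family $(t^{k'-h(\alpha)}x^\alpha)$ has limit $x^{B_{k'}\cup B_k}$. Hence $X(A_{\leq k})$ specializes to each of the two components
$$
X(A_{\leq k'})\quad\textrm{and}\quad X(B_{k'}\cup B_k),
$$
while $X(B_k)$ specializes to itself. For $\rho,u,v\geq0$, Lemma \ref{limit} gives
\begin{equation}\label{degenerate}
D_k(\rho+u+v,\delta)\geq\dim\big(\rho X(A_{\leq k'})+(u+v)X(B_{k'}\cup B_k)+\delta X(B_k)\big).
\end{equation}
Notice that
\begin{equation}\label{scroll}
c'w^{B_{k'}}+c\,w^{B_k}\in X(B_{k'}\cup B_k)\quad\textrm{for all } c,c'\in K,\ w\in K^n .
\end{equation}
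Indeed, if $cc'\neq0$ this vector is a multiple of $x^{B_{k'}\cup B_k}$, where $x=(x_0,w)$ and $x_0^{k-k'}=c'/c$. The remaining cases follow by taking the closure.

\subsection{The transversality lemma}

We want to use $u$ of the points (\ref{scroll}) for $n$ parameters in the layer $B_k$ and one in the layer $B_{k'}$, and the other $v$ points in the opposite way. The parameters of the two layers are then not independent. The next lemma shows that this causes no loss.

For $i=1,2$ let $P_i$ be an irreducible variety, $E_i$ a vector space, $f_i:P_i\to E_i$ a morphism and $J_i$ the closure of its image. Let
$$
\lambda_1:P_2\to\mathrm{Hom}(K^{m_1},E_1),\qquad \lambda_2:P_1\to\mathrm{Hom}(K^{m_2},E_2)
$$
be morphisms. For general $\pi_1\in P_1$ and $\pi_2\in P_2$, set
$$
e_1:=\dim(J_1+\mathrm{Im}\,\lambda_1(\pi_2)),\qquad e_2:=\dim(J_2+\mathrm{Im}\,\lambda_2(\pi_1)).
$$

\begin{lemma}[Transversality Lemma]\label{transversality}
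The image of the morphism $\Theta:P_1\times P_2\times K^{m_1}\times K^{m_2}\to E_1\oplus E_2$ defined by
$$
\Theta(\pi_1,\pi_2,c_1,c_2)=\big(f_1(\pi_1)+\lambda_1(\pi_2)c_1,\ f_2(\pi_2)+\lambda_2(\pi_1)c_2\big)
$$
has dimension at least $e_1+e_2$.
\end{lemma}
\begin{proof}
For general $\pi_2$, add to $J_1$ the lines spanned by the columns of $\lambda_1(\pi_2)$, one at a time. Each of them either raises the dimension by one or leaves the variety unchanged. Deleting the columns of the second kind does not affect $e_1$, and amounts to restricting $\Theta$. Doing the same for $\lambda_2$, we may assume that $e_i=\dim(J_i)+m_i$.

Then, for general $\pi_2$, the map $J_1\times K^{m_1}\to E_1$, $(y,c)\mapsto y+\lambda_1(\pi_2)c$, is generically finite. Its fiber through $(y,c)$ is a translate of its fiber through $(y,0)$. It follows that the closed set
$$
Z_1:=\{(\pi_1,\pi_2,c)\in P_1\times P_2\times K^{m_1}: f_1(\pi_1)-\lambda_1(\pi_2)c\in J_1\}
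$$
has finite general fiber over $P_1\times P_2$. It contains $P_1\times P_2\times\{0\}$, which is therefore one of its irreducible components. The same holds for
$$
Z_2:=\{(\pi_1,\pi_2,c)\in P_1\times P_2\times K^{m_2}: f_2(\pi_2)-\lambda_2(\pi_1)c\in J_2\}.
$$

Choose a general point $(\pi_1^0,\pi_2^0)$. Then $(\pi_1^0,\pi_2^0,0)$ lies on no other component of $Z_1$ or of $Z_2$, and the fiber of $f_i$ through $\pi_i^0$ has dimension $\dim(P_i)-\dim(J_i)$. Let $F$ be the fiber of $\Theta$ through $z=(\pi_1^0,\pi_2^0,0,0)$. If $(\pi_1,\pi_2,c_1,c_2)\in F$, then
$$
f_1(\pi_1^0)-\lambda_1(\pi_2)c_1=f_1(\pi_1)\in J_1 ,
$$
that is $(\pi_1^0,\pi_2,c_1)\in Z_1$. Likewise $(\pi_1,\pi_2^0,c_2)\in Z_2$. Hence on a neighborhood of $z$ in $F$ we have $c_1=0$ and $c_2=0$, and so $f_i(\pi_i)=f_i(\pi_i^0)$. This gives
$$
\dim_z(F)\leq\sum_i\big(\dim(P_i)-\dim(J_i)\big).
$$
The source of $\Theta$ is irreducible, so its image has dimension at least $\sum_i(\dim(P_i)+m_i)-\dim_z(F)\geq e_1+e_2$.
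\end{proof}

We obtain a recursive inequality for the numbers $D_k$.

\begin{prop}\label{horace}
Let $k>q+a$ be a height and let $\rho,u,v,\delta\geq0$, with $n\delta\leq N_k$ and $nv\leq N_{k'}$. Then
\begin{align*}
D_k(\rho+u+v,\delta)\geq{}&\min\big\{\dim((u+\delta)X(B_k))+v,\ b_k\big\}\\
&+\min\big\{D_{k'}(\rho,v)+u,\ D_{k''}(\rho,0)+b_{k'}\big\}.
\end{align*}
\end{prop}
\begin{proof}
Let $E_1=K^{B_k}$ and $E_2=K^{A_{\leq k'}}$. Let $P_1$ be the space of the tuples $w_1,\dots,w_{u+\delta}\in K^n$, and $P_2$ the space of the tuples $x_1,\dots,x_\rho\in K^{n+1}$, $z_1,\dots,z_v\in K^n$. Define
\begin{align*}
f_1&=\sum_{i=1}^{u+\delta}w_i^{B_k}, & \lambda_1&=\big(z_1^{B_k},\dots,z_v^{B_k}\big),\\
f_2&=\sum_{l=1}^{\rho}x_l^{A_{\leq k'}}+\sum_{j=1}^v z_j^{B_{k'}}, & \lambda_2&=\big(w_1^{B_{k'}},\dots,w_u^{B_{k'}}\big).
\end{align*}
By (\ref{scroll}), the image of the corresponding map $\Theta$ lies in the variety on the right of (\ref{degenerate}). So $D_k(\rho+u+v,\delta)\geq e_1+e_2$, by Lemma \ref{transversality}.

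We compute $e_1$ and $e_2$ with Lemma \ref{simple points}. As $J_1=(u+\delta)X(B_k)$, the number $e_1$ is the first minimum in the statement. Next, $J_2$ has dimension $D_{k'}(\rho,v)$, and its projection to $K^{A_{\leq k''}}$ is dense in $\rho X(A_{\leq k''})$. Thus $J_2+K^{B_{k'}}$ has dimension $D_{k''}(\rho,0)+b_{k'}$, and $e_2$ is the second minimum.
\end{proof}

\begin{cor}\label{step}
Let $k>q+a$ be a height and let $u,v,\delta\geq0$. Suppose that
\begin{enumerate}
\item[(i)] $n(u+\delta)+v=b_k$ and $\dim((u+\delta)X(B_k))=n(u+\delta)$;
\item[(ii)] $u+nv\leq b_{k'}$;
\item[(iii)] $H(k',v)$ holds;
\item[(iv)] $H(k'',0)$ holds.
\end{enumerate}
Then $H(k,\delta)$ holds.
\end{cor}
\begin{proof}
By Lemma \ref{two values} we may assume that $r$ is the floor or the ceiling of $\frac{N_k-n\delta}{n+1}$. Set $\rho=r-u-v$. By (i),
$$
(n+1)r+n\delta=b_k+(n+1)\rho+nv+u .
$$
The left hand side is greater than $N_k-(n+1)$, whence
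\begin{equation}\label{rho}
(n+1)\rho>N_{k''}+b_{k'}-u-nv-(n+1).
\end{equation}
As $N_{k''}\geq N_1=n+1$, condition (ii) shows that $\rho\geq0$.

Apply Proposition \ref{horace}. The first minimum is $b_k$, so it suffices to show that the second one is at least $\min\{(n+1)\rho+nv+u,N_{k'}\}$. For the term $D_{k'}(\rho,v)+u$ this follows from (iii). For the other term we need
\begin{equation}\label{needed}
D_{k''}(\rho,0)+b_{k'}\geq\min\{(n+1)\rho+nv+u,\ N_{k'}\},
\end{equation}
which follows from (iv) and (ii).
\end{proof}

\subsection{Proof of Theorem \ref{two digits}, part II}\label{partII}

A height divisible by $p$ will be called a \emph{head}. Every height can be written uniquely as $\kappa+j$, with $\kappa$ a head and $0\leq j\leq a$. The first two heads are $0$ and $q$, and the last one is $d-a$. We have
\begin{equation}\label{sizes}
b_{\kappa+j}=b_\kappa\binom{n-1+j}{j}.
\end{equation}
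If $\kappa>0$, then $b_\kappa\geq n$, and for $j\geq1$ the layer $B_{\kappa+j}$ is non-defective.

The following lemma takes care of the arithmetic when $j\geq2$.

\begin{lemma}\label{arithmetic}
Let $k=\kappa+j$, where $\kappa>0$ is a head and $2\leq j\leq a$, and let $0\leq n\delta\leq b_k$. Define $u\geq0$ and $v$ by
$$
b_k=n(u+\delta)+v,\qquad 0\leq v\leq n-1 .
$$
Then conditions {\rm (i)} and {\rm (ii)} of Corollary \ref{step} hold. If $j=2$, then $v=0$, unless $n$ is even and $b_\kappa$ is odd, in which case $v=n/2$.
\end{lemma}
\begin{proof}
Condition (i) holds because $B_k$ is non-defective. The last assertion is clear from $b_{\kappa+2}=b_\kappa n(n+1)/2$. We have $k'=k-1$ and
$$
u+nv\leq\frac{b_k}{n}+\frac{n^2-1}{n}\,v,\qquad b_{k-1}-\frac{b_k}{n}=\frac{(n-1)(j-1)}{nj}\,b_{k-1},
$$
the equality being a consequence of (\ref{sizes}). So (ii) follows from
$$
(n+1)v\leq\frac{j-1}{j}\,b_{k-1},
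$$
which we now check. If $j\geq3$, the right hand side is at least $n^2(n+1)/3$, and $n^2/3>n-1\geq v$. If $j=2$ and $v\neq0$, then $n$ is even and $b_\kappa\geq n$ is odd. Hence $b_\kappa\geq n+1$ and $(n+1)v\leq nb_\kappa/2=b_{k-1}/2$.
\end{proof}

\begin{prop}\label{runs}
Let $\kappa>q$ be a head. Then
\begin{enumerate}
\item[(a)] $H(\kappa,0)$ holds, if $\kappa\neq2q$;
\item[(b)] $H(\kappa+1,\delta)$ holds for $0\leq\delta\leq n-1$;
\item[(c)] $H(\kappa+j,\delta)$ holds for $2\leq j\leq a$ and $0\leq n\delta\leq b_{\kappa+j}$.
\end{enumerate}
\end{prop}

For $\kappa=2q$, statement (b) and the case $j=2$ of (c) are proved in Section \ref{quadrics}, without using Proposition \ref{runs}. We take them for granted here.

\begin{proof}
We argue by induction on $\kappa$. Let $\kappa^-\geq q$ be the head which precedes $\kappa$.

(a) Suppose first that $\kappa^-=q$. As $\kappa\neq2q$, the digit of $d$ in the place $q$ is $1$, and $\kappa$ is a power of $p$. So $B_\kappa$ consists of $n$ linearly independent vectors, and $N_\kappa=(n+1)s+n$. Apply Proposition \ref{cut} to $A_{\leq\kappa}=A_{\leq q+a}\cup B_\kappa$. We get $D_\kappa(s,0)\geq(n+1)s$ and $D_\kappa(s+1,0)\geq N_\kappa$, which is enough by Lemma \ref{two values}.

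Suppose now that $\kappa^->q$. We use Corollary \ref{step} with $k=\kappa$ and $\delta=0$. Here $k'=\kappa^-+a$ and $k''=\kappa^-+a-1$. As $a\geq2$, conditions (iii) and (iv) hold by induction as soon as (ii) does. It remains to choose $u$ and $v$ satisfying (i) and (ii).

The head $\kappa$ is obtained from $\kappa^-$ by raising the digit in some place $p^i\geq q$ from $c-1$ to $c$, and by replacing with zero the digits in the places $p^j$, $q\leq p^j<p^i$. In $\kappa^-$ the latter digits are equal to those of $d$.

If $p^i=q$ and $c=1$, then $\kappa=\kappa^-+q$ has at least two nonzero digits, and $b_\kappa=nb_{\kappa^-}$. We take $u=b_{\kappa^-}$ and $v=0$. Then (i) holds because $B_\kappa$ is non-defective, and (ii) holds by (\ref{sizes}).

In all the other cases $b_\kappa\leq\frac{n+1}{2}\,b_{\kappa^-}$. Indeed, raising the digit multiplies the size of the layer by $(n-1+c)/c$, which is at most $(n+1)/2$ if $c\geq2$. If $c=1$ this factor is $n$; but then $p^i>q$, and erasing the digit in the place $q$ divides the size by at least $n$. We take $u=0$ and $v=b_\kappa$. Condition (i) is trivial, and (ii) holds because
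$$
nb_\kappa\leq\binom{n+1}{2}b_{\kappa^-}=b_{\kappa^-+2}\leq b_{\kappa^-+a}.
$$

(b) Let $\kappa\neq2q$. We have $b_{\kappa+1}=nb_\kappa$, and we apply Corollary \ref{step} with $k=\kappa+1$, $u=b_\kappa-\delta$ and $v=0$. Conditions (i) and (ii) are clear, and (iii) is statement (a). Condition (iv) is $H(\kappa^-+a,0)$, which holds by induction, or by Proposition \ref{block} if $\kappa^-=q$.

(c) We use induction on $j$, and apply Corollary \ref{step} with the values of $u$ and $v$ given by Lemma \ref{arithmetic}. Condition (iii) is $H(\kappa+j-1,v)$. It is already known, because $v\leq n-1$ and $nv\leq b_{\kappa+j-1}$. Condition (iv) is $H(\kappa+j-2,0)$. It is known too, except in the case $\kappa=2q$, $j=2$ that we have set aside.
\end{proof}

If $d=q+a$, Theorem \ref{two digits} is Proposition \ref{block}. Otherwise $d-a$ is a head greater than $q$, and Proposition \ref{runs}(c) gives $H(d,0)$. Hence Theorems \ref{two digits} and \ref{main} will be proved once the next section is complete.

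\section{The layer of quadrics}\label{quadrics}

We keep the assumptions of Section \ref{IIdeg} and suppose that $2q$ is a head. The heights which follow $q+a$ are then $2q$, $2q+1$ and $2q+2$. Setting $\mu:=\binom{n+1}{2}$, we have
$$
b_{2q}=\mu,\qquad b_{2q+1}=n\mu,\qquad b_{2q+2}=\mu^2 .
$$
As $A_{n-1}(2q)=qA_{n-1}(2)$ and $p$ is odd, $X(B_{2q})$ is the cone of the squares of linear forms in $n$ variables. For $n\geq3$ it is defective. We only use that it has dimension $n$ and that $nX(B_{2q})$ is the whole space $K^{B_{2q}}$. By Proposition \ref{cut}, applied to $A_{\leq 2q}=A_{\leq q+a}\cup B_{2q}$, we get
\begin{equation}\label{quadric bounds}
D_{2q}(\rho,0)\geq
\begin{cases}
(n+1)s & \textrm{if } \rho=s,\\
(n+1)s+n & \textrm{if } \rho=s+1,\\
(n+1)s+\mu=N_{2q} & \textrm{if } \rho\geq s+n.
\end{cases}
\end{equation}

\begin{prop}\label{2q+1}
The statement $H(2q+1,\delta)$ holds for $0\leq\delta\leq n-1$.
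\end{prop}
\begin{proof}
We have $N_{2q+1}=(n+1)(s+\mu)$. By Lemma \ref{two values} it is enough to consider $r=\rho+\mu-\delta$, with $\rho=s$ or $\rho=s+1$. The layer $B_{2q+1}$ is non-defective, so Proposition \ref{horace}, with $u=\mu-\delta$ and $v=0$, gives
$$
D_{2q+1}(r,\delta)\geq n\mu+\min\{D_{2q}(\rho,0)+\mu-\delta,\ (n+1)s+\mu\}.
$$
By (\ref{quadric bounds}), for $\rho=s$ the right hand side is at least $(n+1)(s+\mu)-\delta=(n+1)r+n\delta$, and for $\rho=s+1$ it is $N_{2q+1}$.
\end{proof}

For the next height we need a direct verification in the plane.

\begin{lemma}\label{triangles}
If $n=2$ and $R=B_{2q}\cup B_{2q+1}\cup B_{2q+2}$, then $6X(R)=K^R$.
\end{lemma}
\begin{proof}
In the affine coordinates $\xi=\alpha_1$, $\eta=2q+2-h(\alpha)$, the set $R$ consists of the $18$ points
$$
(iq+\gamma,\eta),\qquad i=0,1,2,\quad \gamma,\eta\geq0,\quad\gamma+\eta\leq2 .
$$
We remove them three at a time. As $q\geq3$, the inequality in each row below selects exactly the three points on its right among those not yet removed.
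$$
\begin{array}{l|lll}
\xi+\eta\leq1 & (0,0) & (1,0) & (0,1)\\
\xi+(q-1)\eta\leq q & (2,0) & (q,0) & (1,1)\\
\xi\leq q & (0,2) & (q,1) & (q,2)\\
2\xi-(q-1)\eta\leq2q+2 & (q+1,0) & (q+1,1) & (2q,2)\\
\xi\leq2q & (q+2,0) & (2q,0) & (2q,1)\\
\xi\leq 2q+2 & (2q+1,0) & (2q+2,0) & (2q+1,1)
\end{array}
$$
None of the six triples is collinear, so each of them is linearly independent in $\N^3$. We conclude by applying Proposition \ref{cut} five times.
\end{proof}

\begin{prop}\label{2q+2}
The statement $H(2q+2,\delta)$ holds for $0\leq n\delta\leq\mu^2$.
\end{prop}
\begin{proof}
Take $k=2q+2$, and $u,v$ as in Lemma \ref{arithmetic}. Conditions (i) and (ii) of Corollary \ref{step} hold by that lemma, and (iii) holds by Proposition \ref{2q+1}. In the proof of the corollary, (iv) was used only to obtain (\ref{needed}). So it suffices to check (\ref{needed}) when $r=\rho+u+v$ is the floor or the ceiling of $\frac{N_k-n\delta}{n+1}$. By (\ref{quadric bounds}), it certainly holds if $\rho\geq s+n$.

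Let $n\geq3$. Since $u\leq\mu^2/n=\mu(n+1)/2$, inequality (\ref{rho}) gives
$$
\rho>s+\frac{\mu}{2}-v-1 .
$$
For $n=3,4$ we have $v=0$ and $\mu/2\geq n$. For $n\geq5$ we have $v\leq n/2$, and so $\mu/2-v\geq n(n-1)/4\geq n$. In all cases $\rho\geq s+n$.

Let $n=2$. Then $\mu=3$, $v=1$, $u=4-\delta$ and $N_k=3s+18$, so that
$$
\rho=r-5+\delta\geq s+1+\lfloor\delta/3\rfloor .
$$
Only the case $\rho=s+1$ needs attention. The left hand side of (\ref{needed}) is then at least $3s+8$, by (\ref{quadric bounds}), and the right hand side is at most $3s+9-\delta$. This settles the case $\delta\geq1$.

Finally let $n=2$ and $\delta=0$. The only value to be considered is $r=s+6$. Proposition \ref{cut}, applied to $A_{\leq k}=A_{\leq q+a}\cup R$, and Lemma \ref{triangles} give directly $D_k(s+6,0)\geq3s+18=N_k$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Finite fields}\label{finite}

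Let $p$, $n$ and $d$ be arbitrary, and let $g$ be the generic rank, which is determined by Theorem \ref{main}. For a power $Q$ of $p$, let $L(Q)$ be the set of the $Q^N$ forms in $L_{n,d}$ with coefficients in $\F_Q$. Denote by $\theta_r(Q)$ the proportion of them which are sums of $r$ $d$-th powers of linear forms with coefficients in $\F_Q$.

\begin{cor}
Fix $p$, $n$, $d$ and let $Q\to\infty$. Then $\theta_{g-1}(Q)=O(Q^{-1})$, the numbers $\theta_g(Q)$ are bounded away from zero, $\theta_{g+1}(Q)=1-O(Q^{-1})$, and $\theta_{2g+1}(Q)=1$ for all large $Q$.
\end{cor}
\begin{proof}
The map $F\mapsto F^p$ is an additive bijection between the sets $L(Q)$ in degrees $d$ and $pd$, and it sends $\ell^d$ to $\ell^{pd}$. So we may assume that $p$ does not divide $d$. The first estimate holds because $S_{g-1}$ lies in a hypersurface which does not depend on $Q$.

The map $(\ell_1,\dots,\ell_g)\mapsto\sum\ell_i^d$ is dominant. On a dense open set $U$ defined over $\F_p$, its nonempty fibers have dimension $(n+1)g-N$ and bounded degree. For $F\in L(Q)$ let $\nu(F)$ be the number of points of $U(\F_Q)$ over $F$, divided by $Q^{(n+1)g}$. Then
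$$
\sum_F\nu(F)=1-O(Q^{-1}),\qquad \nu(F)=O(Q^{-N}),
$$
and the statement on $\theta_g$ follows. For a character $\chi$ of $L(Q)$ write $\hat\nu(\chi)=\sum_F\nu(F)\chi(F)$. By Parseval's identity, $\sum_\chi|\hat\nu(\chi)|^2=O(1)$.

Let $\sigma$ be the distribution of $\ell^d$, for $\ell$ a uniformly chosen linear form over $\F_Q$. If $\chi\neq1$, then by (\ref{expansion}) we have $\chi(\ell^d)=\psi(\Phi(x))$, where $\psi$ is a nontrivial character of $\F_Q$ and $\Phi$ is a nonzero form of degree $d$. If $Q>d$, after a linear change of variables over $\F_Q$ the monomial $x_0^d$ occurs in $\Phi$. Weil's bound says that $|\sum_{t\in\F_Q}\psi(f(t))|\leq(d-1)Q^{1/2}$ for every polynomial $f$ of degree $d$ prime to $p$ (\cite{LN}, Theorem 5.38). Summing first over $x_0$, we get $|\hat\sigma(\chi)|\leq(d-1)Q^{-1/2}$.

The mean square over $L(Q)$ of the function $Q^N(\nu*\sigma)-\hat\nu(1)$ is therefore
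$$
\sum_{\chi\neq1}|\hat\nu(\chi)\hat\sigma(\chi)|^2=O(Q^{-1}).
$$
So $\nu*\sigma$ vanishes on a proportion $O(Q^{-1})$ of $L(Q)$, which is the statement on $\theta_{g+1}$. Finally, for every $F\in L(Q)$,
$$
Q^N(\nu*\nu*\sigma)(F)=\sum_\chi\hat\nu(\chi)^2\hat\sigma(\chi)\overline{\chi(F)}=1+O(Q^{-1/2}),
$$
and this is positive when $Q$ is large.
\end{proof}

\end{document}
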